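\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pH}{{}^p\mathcal H}
\newcommand{\ptau}{{}^p\tau}
\newcommand{\PH}{\mathit{PH}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\Van}{Van}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simple components of local cohomology]{Simple $\D$-module components of local cohomology for singular projective varieties}
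\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\subset\PP^n$ be any complex projective scheme, with homogeneous ideal $I\subset A$. We determine the simple $\D$-module components of all the modules $H^i_I(A)$, with their multiplicities. This extends a theorem of Hartshorne and Polini for nonsingular $V$. For the first nonzero module we prove the sharp bound, in terms of the dimension and degree of $V$, on the number of components supported at the origin. The lengths are intrinsic to $V$ when its singular locus has dimension at most one, and can depend on the embedding when it has dimension two.
\end{abstract}

\maketitle

\section{Introduction}

Lyubeznik \cite{L} showed that the local cohomology modules $H^i_I(A)$ of the ring $A=\C[x_0,\dots,x_n]$ have finite length over the Weyl algebra $\D$. One may therefore ask for their simple components. Suppose that $I$ defines a subscheme $V\subset\PP^n$ of dimension $d$ and codimension $r$. Let $E$ be the injective hull of the residue field at the origin, and let $m_j$ be the number of times that $E$ occurs in a composition series of $H^{n-j}_I(A)$. For a nonsingular irreducible $V$, Hartshorne and Polini \cite[Theorems 4.8 and 6.4]{HP} proved that $m_j=b_j(V)-b_{j-2}(V)$ for $1\le j\le d$, and that the only other component is one simple submodule of $H^r_I(A)$. They also suggested an answer for singular varieties \cite[Remark 6.8]{HP}.

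In this paper we find all the components, with no hypothesis on $V$ (Theorem~\ref{main}). Take a semi-simplicial resolution $V_\bullet$ of $V$, and let $\ell$ be the hyperplane class. We show that $H_I^{n-j}(A)$ has a filtration in which every layer has the shape found by Hartshorne and Polini: an explicit semisimple submodule, with quotient a direct sum of copies of $E$. In particular, for $j\ge1$,
\[
m_j=\sum_{a+b=j}\dim H^a\bigl(H^b(V_\bullet)/\ell H^{b-2}(V_\bullet)\bigr).
\]
The same number counts the trivial composition factors of the monodromy representation on $H^j(V-H)$, where $H$ is a moving hyperplane.

It is natural to ask how far a formula in Betti numbers survives. If $V$ is equidimensional with isolated singularities, we find $m_j=b_j(V)-b_{j-2}(V_{\rm reg})$ for $1\le j\le d$. There is still a formula intrinsic to $V$ when the singular locus is a curve (Theorem~\ref{curve}). There is none beyond that. In every dimension $d\ge4$ we construct normal local complete intersections, singular along surfaces, for which a change of embedding changes the length of $H^r_I(A)$ by an arbitrarily large amount (Theorem~\ref{depend}). The count suggested in \cite{HP} is correct for curves, but it can be too large or too small for surfaces (Remark~\ref{guess}).

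Our main application is a sharp bound. If $V$ has dimension $d\ge1$ and degree $e$, then
\[
m_d\le\beta_d(e):=\frac{(e-1)^{d+2}+(-1)^d(e-1)}{e}.
\]
For $V$ reduced and equidimensional with $e\ge3$, equality holds exactly when $V$ is a nonsingular hypersurface in its linear span. We also bound the whole length of $H^r_I(A)$ by $e+(e-1)^{d+1}$. This is attained when $d=1$, and it is asymptotically sharp in $e$ for every $d$.

Earlier work, and the ideas that we take from it, are discussed in Remark~\ref{history}. The proofs in \cite{HP} are algebraic, whereas ours use perverse sheaves and Hodge theory. We therefore work over $\C$, and explain in Remark~\ref{field} how the numerical statements pass to other fields.

\section{Perverse sheaves and Hodge modules}

We write $P=\PP^n$ and $X=\C^{n+1}$. Throughout, $V\subset P$ is a nonempty closed subscheme of dimension $d<n$, and $Y\subset X$ is its cone. Local cohomology depends only on the radical of $I$, so we take $V$ to be reduced. Cohomology has complex coefficients, complexes are bounded and algebraically constructible, and functors on them are derived. For a complex $K$ on $P$ we put $H^i(K)=H^i(P,K)$ and $h^i(K)=\dim H^i(K)$.

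We say that a complex is of \emph{Hodge type} if its perverse cohomology sheaves are subquotients of the complexified perverse sheaves of mixed Hodge modules. For a local system $L$ on a connected variety, $\triv L$ is the number of its trivial composition factors. On a nonsingular variety this number does not change on passing to a dense Zariski open subset.

The following theorem collects the general facts that we need.

\begin{theorem}\label{facts}
\begin{enumerate}
\item The solution functor, shifted by $n+1$, is an exact contravariant equivalence from regular holonomic $\D$-modules to perverse sheaves on $X$. It takes $H^{n-j}_I(A)$ to $\pH^{j+1}(\C_Y)$, and $E$ to the skyscraper sheaf $\delta$ at the origin.
\item If $Q$ is perverse on an affine variety $O$, then $H^i(O,Q)=0$ for $i>0$ and $H^i_c(O,Q)=0$ for $i<0$. If $O$ is an affine space and $H$ is a general hyperplane, then $Q|_H[-1]$ is perverse and $H^i(O,H;Q)=0$ for $i\ne0$.
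\item A simple perverse sheaf $S$ of Hodge type on $P$ satisfies hard Lefschetz: $\ell^i:H^{-i}(S)\to H^i(S)$ is bijective for $i\ge0$. If $\sigma:W\to P$ is a morphism with $W$ nonsingular and projective, then $\sigma_*\C\cong\bigoplus_b\pH^b(\sigma_*\C)[-b]$, and $\pH^b(\sigma_*\C)$ is semisimple and pure of weight $b$.
\item If $V$ is a local complete intersection of pure dimension $d$, there is an exact sequence of perverse sheaves $0\to N\to\C_V[d]\to\IC_V\to0$ underlying mixed Hodge modules. Here $N$ has weights $\le d-1$ and $\IC_V$ is pure of weight $d$.
\item For a complex $Q$ on $X$ that is locally constant along $\C^*$-orbits, let $Q^\wedge$ be its Fourier--Sato transform, with stalks $Q^\wedge_\xi=R\Gamma_c(\{\operatorname{Re}\xi\le0\},Q)$. Then $Q\mapsto Q^\wedge[n+1]$ is a perverse $t$-exact equivalence onto the corresponding category on the dual space. It takes $\delta$ to the constant perverse sheaf.
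\end{enumerate}
\end{theorem}

\begin{proof}
For (1) see \cite[Chapter 7]{HTT} and \cite[1.1]{RSW}. For (2) see \cite[4.1]{BBD} and \cite[Section 5]{dCM2}. Item (3) is in \cite[Section 5]{S1}, and (4) is in \cite[4.5]{S2}. For (5) see \cite{Br} or \cite[3.7 and 10.3]{KS}.
\end{proof}

\section{Perverse sheaves on a cone}

Let $U=X-\{0\}$, with inclusion $u:U\to X$ and projection $\pi:U\to P$. For a complex $K$ on $P$ put
\[
TK=u_!\pi^*K[1],\qquad \PH^b(K)=H^b(K)/\ell H^{b-2}(K),
\]
and let $\mu_j(K)$ be the multiplicity of $\delta$ in $\pH^j(TK)$. The functor $T$ is right $t$-exact.

For a perverse sheaf $Q$ on $P$ put $\widehat Q=u_{!*}(\pi^*Q[1])$. This functor is fully faithful and preserves simple objects \cite[1.4.26, 4.2.5, 4.2.6]{BBD}. Restricting to $U$, we see that the composition factors of $\pH^j(TK)$ other than $\delta$ are the $\widehat S$, where $S$ runs through the composition factors of $\pH^j(K)$.

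The triangle $C_Y\to\delta\to T\C_V\to C_Y[1]$, in which $C_Y=\C_Y$, gives
\begin{equation}\label{compare}
\pH^{j+1}(\C_Y)\cong\pH^j(T\C_V),\qquad m_j=\mu_j(\C_V)\qquad(j\ge1).
\end{equation}
It also gives $m_0=\mu_0(\C_V)-1$, because $H_I^{n+1}(A)=0$ by the Hartshorne--Lichtenbaum theorem. For all $j\ge0$ we have
\begin{equation}\label{len}
\length H^{n-j}_I(A)=m_j+\length\pH^j(\C_V).
\end{equation}

The stalk of $u_*\pi^*K$ at the origin is $R\Gamma(U,\pi^*K)$. So there is a triangle
\begin{equation}\label{tri}
\delta\otimes R\Gamma(U,\pi^*K)\to TK\to u_*\pi^*K[1]\xrightarrow{+1}.
\end{equation}
We also have the Thom--Gysin sequence
\begin{equation}\label{gysin}
H^{b-2}(K)\xrightarrow{\ell}H^b(K)\to H^b(U,\pi^*K)\to H^{b-1}(K)\xrightarrow{\ell}H^{b+1}(K).
\end{equation}
Together they define a map $\theta:\delta\otimes\PH^b(K)\to\pH^b(TK)$, natural in $K$.

\begin{proposition}\label{pure}
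If $K$ is a direct sum of shifts of simple perverse sheaves of Hodge type, there is an exact sequence
\[
0\to\delta\otimes\PH^b(K)\xrightarrow{\theta}\pH^b(TK)\to\widehat{\pH^b(K)}\to0,
\]
natural for all morphisms between such complexes.
\end{proposition}

\begin{proof}
It is enough to show that $\theta$ is injective and that its cokernel is the minimal extension of its restriction to $U$. Naturality then follows, since a map of minimal extensions is determined on $U$. We may thus assume that $K$ is a simple perverse sheaf.

For $b>0$ all the terms vanish, by hard Lefschetz and right $t$-exactness. For $b\le0$ the last map in \eqref{gysin} is injective, so $H^b(U,\pi^*K)=\PH^b(K)$. The third term of \eqref{tri} has no perverse cohomology in negative degrees. Hence $\theta$ is bijective for $b<0$. For $b=0$ it is injective, and its cokernel is the image of $\pH^0(TK)$ in $\pH^0(u_*\pi^*K[1])$, which is $\widehat K$.
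\end{proof}

For a perverse sheaf $Q$ of Hodge type, put
\[
\varepsilon(Q)=\sum_S\bigl(h^0(S)-h^{-1}(S)\bigr),
\]
where $S$ runs through the composition factors of $Q$ with multiplicity. For every $K$ of Hodge type,
\begin{equation}\label{euler}
\sum_i(-1)^i\mu_i(K)=\sum_i(-1)^i\varepsilon(\pH^iK).
\end{equation}
Indeed, both sides are additive in triangles. For a simple perverse sheaf, Proposition~\ref{pure} makes the left side $\sum_{i\le0}(-1)^i(h^i-h^{i-2})=h^0-h^{-1}$.

\begin{proposition}\label{betti}
Let $K$ be of Hodge type. Put $K_j=\ptau_{\ge j}K$ and
\[
\rho_j=\rank\bigl(\ell:H^{j-2}(K_j)\to H^j(K_j)\bigr),\qquad \kappa_j=h^{j-1}(K_j)-\rho_j.
\]
Then $\mu_j(K)=\varepsilon(\pH^jK)+\kappa_j+\kappa_{j+1}$.
\end{proposition}

\begin{proof}
By right $t$-exactness, $\mu_i(K_j)=\mu_i(K)$ for $i\ge j$. For $i<j$, \eqref{tri} and \eqref{gysin} give
\[
\mu_i(K_j)=\dim H^i(U,\pi^*K_j)=t_i+t_{i-1},
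\]
where $t_i=h^i(K_j)-\rank(\ell:H^{i-1}(K_j)\to H^{i+1}(K_j))$. The alternating sum of these terms telescopes, and $t_{j-1}=\kappa_j$. So \eqref{euler} for $K_j$ reads
\[
\sum_{i\ge j}(-1)^{i-j}\bigl(\mu_i(K)-\varepsilon(\pH^iK)\bigr)=\kappa_j.
\]
Now add the equations for $j$ and $j+1$.
\end{proof}

For a linear form $\xi$, let $H_\xi\subset P$ be its hyperplane. The spaces $H^j(P-H_\xi,K)$ form a local system on a dense Zariski open set of linear forms.

\begin{theorem}\label{mono}
For every complex $K$ on $P$ we have $\mu_j(K)=\triv H^j(P-H_\xi,K)$. If $\pH^j(K)=0$, this local system is constant.
\end{theorem}

\begin{proof}
Let $Q$ be the Verdier dual of $TK$. Since $TK$ is conic, $R\Gamma(X,TK)=(TK)_0=0$, and so $R\Gamma_c(X,Q)=0$. The open set $O_\xi=\{\operatorname{Re}\xi>0\}$ is the product of $P-H_\xi$ with a half-plane. Therefore
\[
Q^\wedge_\xi\cong R\Gamma_c(O_\xi,Q)[1]\cong R\Gamma(O_\xi,\pi^*K)^\vee\cong R\Gamma(P-H_\xi,K)^\vee.
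\]
These identifications hold in families as $\xi$ varies. Let $\Omega$ be a dense Zariski open set on which $Q^\wedge$ has locally constant cohomology. By Theorem~\ref{facts}(5), the transform of $\pH^{-j}(Q)$ restricts on $\Omega$ to the dual of our local system.

Now $\pH^{-j}(Q)$ is dual to $\pH^j(TK)$, so it has $\mu_j(K)$ factors $\delta$. Each contributes one trivial factor. Any other simple factor has a simple nonconstant transform, whose restriction to $\Omega$ is zero or a nontrivial irreducible local system. This proves the formula. If $\pH^j(K)=0$, then $\pH^j(TK)$ is a direct sum of copies of $\delta$, which gives the last assertion.
\end{proof}

\section{Local cohomology of a projective scheme}

Fix a semi-simplicial resolution $V_\bullet$ of $V$; one exists by \cite{GNPP}. It consists of nonsingular projective varieties $V_a$ for $a\ge0$, possibly disconnected and empty for large $a$, with face maps and compatible maps $\sigma_a:V_a\to V$. The defining property is that $\C_V$ is the total complex of $\sigma_{\bullet*}\C$. A contravariant functor to an abelian category turns $V_\bullet$ into a complex, with differential the alternating sum of the face maps.

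\begin{definition}\label{data}
Put $\PH^b(V_a)=H^b(V_a)/\ell H^{b-2}(V_a)$ and
\[
p_{a,b}=\dim H^a\bigl(\PH^b(V_\bullet)\bigr).
\]
Let $Z\subset V$ be an irreducible closed subvariety of dimension $z$. Let $x\in Z$ be a general point, and let $\Lambda$ be a linear space of codimension $z$ transversal to $Z$ at $x$. Write $V_{a,x}\subset V_{a,\Lambda}$ for their inverse images in $V_a$. The spaces
\[
J_Z^b(V_a)=\im\bigl(H^{b-z}(V_{a,\Lambda},V_{a,\Lambda}-V_{a,x})\to H^{b-z}(V_{a,x})\bigr)
\]
form a local system on a dense open subset of $Z$. Put $L_Z^{a,b}=H^a(J^b_Z(V_\bullet))$.
\end{definition}

\begin{proposition}\label{ss}
The local systems $L^{a,b}_Z$ are semisimple, and all but finitely many are zero. There is a first quadrant spectral sequence converging to $\pH^{a+b}(T\C_V)$ that degenerates at $E_2$, with exact sequences
\[
0\to\delta^{\,p_{a,b}}\to E_2^{a,b}\to\bigoplus_Z\widehat{\IC(Z,L_Z^{a,b})}\to0.
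\]
\end{proposition}

\begin{proof}
By \cite{T}, the six operations on mixed Hodge modules lift to stable $\infty$-categories. So the total complex of $\sigma_{\bullet*}\C$, with its finite filtration by $a$, comes from a filtered complex of mixed Hodge modules. Applying $T$, we obtain a spectral sequence underlying one of mixed Hodge modules,
\[
E_1^{a,b}=\pH^b(T\sigma_{a*}\C)\Longrightarrow\pH^{a+b}(T\C_V).
\]
Put $Q_a^b=\pH^b(\sigma_{a*}\C)$. Theorem~\ref{facts}(3) and Proposition~\ref{pure} give an exact sequence of complexes
\[
0\to\delta\otimes\PH^b(V_\bullet)\to E_1^{\bullet,b}\to\widehat{Q^b_\bullet}\to0.
\]
All terms vanish for $b<0$. The left terms have weight $b$, and the right terms are semisimple of weight $b+1$. The two have no simple factor in common, so the connecting maps in cohomology vanish. Thus $E_2^{a,b}$ is an extension of $\widehat{H^a(Q_\bullet^b)}$ by $\delta^{\,p_{a,b}}$.

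In any subquotient of $E_2^{a,b}$, the factors $\delta$ have weight $b$ and all the others have weight $b+1$. There is therefore no nonzero morphism of Hodge modules between such subquotients for different values of $b$. Hence all later differentials vanish.

It remains to identify the summand of $H^a(Q^b_\bullet)$ with strict support $Z$. Choose a Whitney stratification adapted to $Z$ and to all the $\sigma_{a*}\C$, and let $\iota:Z^\circ\to P$ be the stratum dense in $Z$. For $K$ constructible with respect to this stratification, put
\[
J^b(K)=\im\bigl(\mathcal H^{b-z}(\iota^!K)\to\mathcal H^{b-z}(\iota^*K)\bigr).
\]
Local triviality along $Z^\circ$ and proper base change give $J^b(\sigma_{a*}\C)=J^b_Z(V_a)$.

Let $S$ be a simple perverse sheaf. If its support strictly contains $Z$, then $\iota^*S$ lies in degrees $<-z$ and $\iota^!S$ in degrees $>-z$. If its support does not contain $Z$, both vanish. In either case every $J^b(S)$ is zero. If $S=\IC(Z,L)$, then $J^0(S)=L$ and the other $J^b(S)$ are zero. It follows that for $K=\sigma_{a*}\C$, the natural maps $K\leftarrow\ptau_{\le b}K\to Q^b_a[-b]$ induce isomorphisms on $J^b$. So the summand of $Q_a^b$ with strict support $Z$ is $\IC(Z,J^b_Z(V_a))$, compatibly with the face maps. Taking cohomology finishes the proof.
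\end{proof}

Since $p_{a,b}$ counts the factors $\delta$ of weight $b$ in $\pH^{a+b}(T\C_V)$, it does not depend on the resolution. The same reasoning applies to $L_Z^{a,b}$. We next consider when the embedding can be forgotten as well.

\begin{theorem}\label{curve}
Suppose that the singular locus of $V$ has dimension at most one, and put $K_j=\ptau_{\ge j}\C_V$. Then for $j\ge1$,
\[
m_j=\varepsilon(\pH^j\C_V)+h^{j-1}(K_j)-h^{j-2}(K_j)+h^j(K_{j+1})-h^{j-1}(K_{j+1}).
\]
In particular, $m_j$ and the length of $H^{n-j}_I(A)$ do not depend on the embedding of $V$.
\end{theorem}

\begin{proof}
By Proposition~\ref{betti} and \eqref{len}, it suffices to show that $\ell$ is injective on $H^{j-2}(K_j)$ for all $j$. Let $W$ run through the irreducible components of $V$. The natural map $\C_V\to\bigoplus\IC_W[-\dim W]$ induces
\[
K_j\to\bigoplus_{\dim W\ge j}\IC_W[-\dim W],
\]
which is an isomorphism off the singular locus. Its fiber lies in perverse degrees $\ge j$ and has support of dimension at most one. It therefore lies in ordinary degrees $\ge j-1$. So $H^{j-2}(K_j)$ injects into $\bigoplus_{\dim W\ge j}\IH^{j-2}(W)$, where $\ell$ is injective by hard Lefschetz.
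\end{proof}

\begin{corollary}\label{isolated}
Let $V$ be equidimensional with finite singular set $\Sigma$. For $1\le j\le d$,
\[
m_j=b_j(V)-b_{j-2}(V-\Sigma).
\]
The other components of $H_I^{n-j}(A)$ are $\dim H^j(V,V-x)$ simple modules supported on the line over each $x\in\Sigma$, and, when $j=d$, one simple module for each irreducible component of $V$. If $V$ is a local complete intersection, then $m_j=b_j(V)-b_{j-2}(V)$.
\end{corollary}

\begin{proof}
Put $V^\circ=V-\Sigma$, and let $s_i$ be the rank of $H^i(V)\to H^i(V^\circ)$. For $j\le d$ the complex $\ptau_{<j}\C_V$ is supported on $\Sigma$, so $R\Gamma_\Sigma K_j=\tau_{\ge j}R\Gamma_\Sigma\C_V$. Hence $H^{j-2}(K_j)=H^{j-2}(V^\circ)$, and $H^{j-1}(K_j)$ is the kernel of $H^{j-1}(V^\circ)\to H^j_\Sigma(V)$. By the preceding proof,
\[
\kappa_j=s_{j-1}-b_{j-2}(V^\circ)\quad(j\le d),\qquad \kappa_{d+1}=0.
\]
For $j<d$, the sheaf $\pH^j\C_V$ is the skyscraper $H^j_\Sigma(V)$. For $j=d$ it is an extension of $\IC_V$ by that skyscraper. Moreover $\dim\IH^d(V)=s_d$ and $\IH^{d-1}(V)=H^{d-1}(V^\circ)$. In both cases we get
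\[
\varepsilon(\pH^j\C_V)+\kappa_{j+1}=\dim H^j_\Sigma(V)+s_j-b_{j-1}(V^\circ)=b_j(V)-s_{j-1},
\]
using the exact sequence of the pair $(V,V^\circ)$. Adding $\kappa_j$ gives the formula. For a local complete intersection, $H^i_\Sigma(V)=0$ for $i<d$, so $b_{j-2}(V^\circ)=b_{j-2}(V)$.
\end{proof}

\begin{remark}\label{history}
For nonsingular $V$, the theorem of \cite{HP} has been refined by Hodge theory in \cite{GS} and \cite[Section 2]{GRSW}. Cones over rational homology manifolds are treated in \cite[Section 6]{CDO}. In these cases $\C_V[d]$ is pure, and Proposition~\ref{pure} is the same calculation with coefficients. For subspace arrangements, a filtration of the kind we obtain is in \cite{AGZ}.

Reichelt, Saito and Walther \cite{RSW} used the Thom--Gysin sequence with perverse coefficients to show that Lyubeznik numbers can depend on the embedding. Their idea of varying the rank of $\ell$ underlies Theorem~\ref{depend}. The maps defining $J_Z^b$ are the intersection forms of de Cataldo and Migliorini \cite{dCM1}, and degeneration by weights is Deligne's argument. The link between the Fourier transform and the monodromy of hyperplane sections is due to Brylinski \cite{Br}.

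Maxim, P\u aunescu and Tib\u ar \cite{MPT} proved that $b_d$ of a hypersurface is at most that of a nonsingular one, and we use their specialization sequence below. Their inequality does not bound $m_d$, which has an additional contribution from monodromy. Katzman, Ma, Smirnov and Zhang \cite{KMSZ} bound the length of $H^1_{(f)}(A)$ by $(e+1)^{n+1}-1$ for any $f$ of degree $e$. For homogeneous $f$, Theorem~\ref{hyp} lowers the order of growth to $e^n$.
\end{remark}

\section{Hypersurfaces}

\begin{theorem}\label{hyp}
Let $V=\{f=0\}$ be a reduced hypersurface of dimension $d\ge1$ and degree $e$, with $c$ irreducible components.
\begin{enumerate}
\item We have $m_d\le\beta_d(e)$.
\item If $e\ge3$ and $V$ is singular, then $m_d<\beta_d(e)$.
\item The length of $H^1_I(A)$ is at most $c+(e-1)^{d+1}$.
\end{enumerate}
\end{theorem}

We first fix some notation. Let $G=\{g=0\}$ be a general hypersurface of degree $e$. For a perverse sheaf $Q$ on $P$ put
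\[
\Gamma(Q)=H^0_c(P-G,Q),\qquad \Van(Q)=\ker\bigl(\Gamma(Q)\to H^0(Q)\bigr).
\]
These form local systems as $g$ varies. The functor $\Gamma$ is also defined for perverse sheaves on $P-G$, and it is left exact by Theorem~\ref{facts}(2).

For a constructible function $\alpha$ on $P$, let $\chi_e(\alpha)$ be its Euler integral over $P-G$. Put $\alpha'=-\alpha\cdot1_H$, where $H$ is a general hyperplane. We apply this notation to a complex through its stalkwise Euler characteristic. We call $\alpha$ \emph{effective} if, on the complement of each hyperplane, it is the stalkwise Euler characteristic of a perverse sheaf. The proof uses Lemmas~\ref{van} and \ref{positive}, which are established afterwards.

\begin{proof}[Proof of Theorem~\ref{hyp}]
We may assume $e\ge2$. Put $Q=\C_V[d]$, and let $N\subset Q$ be as in Theorem~\ref{facts}(4). Let $V_t=\{f=tg\}$ for small $t\ne0$. It is nonsingular, and $b_d(V_t)-b_{d-2}(V_t)=\beta_d(e)$.

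Let $\Phi=\Phi_1\oplus\Phi_{\ne1}$ be the perverse sheaf of vanishing cycles of $f/g$ on $P-G$, split into its unipotent and nonunipotent parts. The pencil has no vanishing cycles along its base locus, so there is an exact sequence, compatible with the monodromy in $t$ \cite[Sections 1 and 2.1]{MPT},
\begin{equation}\label{spec}
\cdots\to H^{d+i}(V)\to H^{d+i}(V_t)\to H^i_c(P-G,\Phi)\to H^{d+i+1}(V)\to\cdots.
\end{equation}
The terms involving $\Phi$ vanish for $i<0$. The map $H^{d+1}(V)\to H^{d+1}(V_t)$ is onto, because its target comes from $P$. Also $b_{d+1}(V_t)=b_{d-1}(V_t)=b_{d-1}(V)$. Writing $b_i=b_i(V)$, we obtain
\[
b_d-b_{d+1}+b_{d-1}=b_d(V_t)-\dim\Gamma(\Phi).
\]
The group $H^{d-2}(V)$ comes from $P$, so $\ell$ is injective on it. Proposition~\ref{betti} then gives $m_d=\varepsilon(Q)+b_{d-1}-b_{d-2}$. By Lemma~\ref{van}(1), $\varepsilon(Q)=\triv\Van(Q)+b_d-b_{d+1}$. Combining these equations,
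\begin{equation}\label{defect}
m_d=\beta_d(e)-\dim\Gamma(\Phi)+\triv\Van(Q).
\end{equation}

(1) Let $\nu$ be the logarithm of monodromy on the unipotent nearby cycles of $f/g$. On $P-G$ we have $Q=\ker\nu$ and $\Phi_1\cong\im\nu$. The weight filtration of the nearby cycles is the monodromy filtration centered at $d$ \cite[5.1]{S1}. Hence on $P-G$,
\begin{equation}\label{inside}
N=\ker\nu\cap\im\nu\subset\Phi_1.
\end{equation}
The kernel of $\Van(Q)\to\Van(\IC_V)$ is contained in $\Gamma(N)$, and $\triv\Van(\IC_V)=0$ by Lemma~\ref{van}(1). Therefore
\begin{equation}\label{chain}
\triv\Van(Q)\le\triv\Gamma(N)\le\dim\Gamma(N)\le\dim\Gamma(\Phi_1)\le\dim\Gamma(\Phi).
\end{equation}
With \eqref{defect}, this proves (1).

(2) Suppose that $e\ge3$ and $m_d=\beta_d(e)$, so that equality holds throughout \eqref{chain}. We first show that the singularities are isolated.

The stalkwise Euler characteristics of $\Phi$ and $\Phi_{\ne1}$ do not depend on the local equation of $V$. They define functions $\varphi$ and $\varphi_{\ne1}$ on $P$. Using the equations $f/\xi^e$, we see that both are effective. Monodromy acts trivially on $H^{d+i}(V_t)$ for $i\ne0$, so \eqref{spec} shows that $H^i_c(P-G,\Phi_{\ne1})=0$ for $i\ne0$. Thus $\chi_e(\varphi_{\ne1})=\dim\Gamma(\Phi_{\ne1})=0$, and $\Phi_{\ne1}=0$ by Lemma~\ref{positive}(2).

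Next, Lemma~\ref{van}(2) in degree $1$ gives $\varepsilon(N)\le\chi_1(N)$. Using that lemma in degree $e$, and then Lemma~\ref{positive}(1), we get
\[
0=\dim\Gamma(N)-\triv\Gamma(N)\ge\chi_e(N)-\chi_1(N)=(e-1)\chi_e(N').
\]
The function $N'$ comes from the perverse sheaf $N|_H[-1]$, so it vanishes by Lemma~\ref{positive}(2). Hence $N$ has finite support. By \eqref{inside}, $N$ is the kernel of a nilpotent endomorphism of $\Phi_1$, so $\Phi$ has finite support too. But $\Phi$ is nonzero at a general point of each component of the singular locus, since the transversal Milnor number is positive there. So $V$ has isolated singularities.

Corollary~\ref{isolated} now gives $b_d(V)=b_d(V_t)$, and by \eqref{spec} the map $H_d(V_t)\to H_d(V)$ is bijective. Suppose that $x\in V$ is singular, and let $B$ be a Milnor ball at $x$. As $V\cap B$ is contractible, $H_d(V_t\cap B)\to H_d(V_t)$ is zero. The same holds for all nonsingular hypersurfaces close to $V$, because these pairs form a locally trivial family over a connected base.

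Adding to $f$ a small general form singular at $x$ produces a hypersurface whose only singularity is a node at $x$. Its vanishing cycle lies in $B$, and so is homologous to zero. On the other hand, the vanishing cycles of a Lefschetz pencil are conjugate up to sign and span the primitive homology \cite[Sections 2.3 and 3.2]{V}. That space has dimension $\beta_d(e)>0$, a contradiction.

(3) By \eqref{spec}, $(-1)^d(\chi(V_t)-\chi(V))=\chi_e(\varphi)$. Slicing by a general hyperplane $H$ preserves the homotopy types of the Milnor fibers. So the same formula for $V\cap H$ has $\varphi'$ in place of $\varphi$. Adding the two gives
\[
(-1)^d\bigl(\chi(V_t-H)-\chi(V-H)\bigr)=\chi_e(\varphi)+\chi_e(\varphi').
\]
For a hypersurface $m_j=0$ when $j<d$, so Theorem~\ref{mono} shows that the reduced cohomology of $V-H$ lies in degree $d$. The same holds for $V_t-H$, where it has dimension $(e-1)^{d+1}$. Thus the left side is $(e-1)^{d+1}-b_d(V-H)$.

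The argument for \eqref{inside} applies also to $f/\xi^e$. Hence $\varphi$ is the sum of the functions of the simple factors of $N$ and a further effective function. By Lemma~\ref{positive}(2), the right side is at least $\length N$. Finally $m_d\le b_d(V-H)$ by Theorem~\ref{mono}. So $m_d+\length N\le(e-1)^{d+1}$, and \eqref{len} gives (3).
\end{proof}

\begin{lemma}\label{van}
Let $Q$ be a perverse sheaf of Hodge type on $P$, and let $e\ge1$.
\begin{enumerate}
\item $\triv\Van(Q)=\varepsilon(Q)-h^0(Q)+h^1(Q)$. This is zero if $Q$ is semisimple.
\item $\dim\Gamma(Q)-\triv\Gamma(Q)=\chi_e(Q)-\varepsilon(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Section 3 to the $e$-th Veronese embedding of $P$, which makes $G$ a hyperplane section and multiplies $\ell$ by $e$. Let $\rho$ be the rank of $\ell:H^{-2}(Q)\to H^0(Q)$. By Theorem~\ref{mono} and Proposition~\ref{betti},
\[
\triv H^0(P-G,Q)=\varepsilon(Q)+h^{-1}(Q)-\rho.
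\]
Since $G$ is general and $P-G$ is affine, there is an exact sequence of local systems
\[
H^{-2}(G,Q)\to H^0(Q)\to H^0(P-G,Q)\to H^{-1}(G,Q)\to H^1(Q)\to0.
\]
Theorem~\ref{facts}(2) gives $H^{-2}(G,Q)=H^{-2}(Q)$, so the first map has rank $\rho$. It also shows that $H^{-1}(G,Q)$ is an extension of $\Van(Q)$ by $H^{-1}(Q)$. Therefore
\[
\triv H^0(P-G,Q)=h^0(Q)-\rho+h^{-1}(Q)+\triv\Van(Q)-h^1(Q).
\]
Comparing the two expressions gives the formula in (1). For semisimple $Q$ it vanishes because $h^1(Q)=h^{-1}(Q)$.

For (2), let $Q^\vee$ be the Verdier dual. Then $H^i_c(P-G,Q)$ is dual to $H^{-i}(P-G,Q^\vee)$, which is constant for $i\ne0$ by Theorem~\ref{mono}. So the left side of (2) equals
\[
\sum_i(-1)^i(\dim-\triv)H^i_c(P-G,Q)=\chi_e(Q)-\varepsilon(Q^\vee),
\]
by Theorem~\ref{mono} and \eqref{euler}. Hard Lefschetz gives $\varepsilon(Q^\vee)=\varepsilon(Q)$.
\end{proof}

\begin{lemma}\label{positive}
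Let $\alpha$ be a constructible function on $P$.
\begin{enumerate}
\item $\chi_e(\alpha)=\chi_1(\alpha)+(e-1)\chi_e(\alpha')$.
\item If $\alpha$ is effective and nonzero, then $\chi_e(\alpha)>0$ for $e\ge3$, and $\chi_e(\alpha)+\chi_e(\alpha')>0$ for $e\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By resolution of singularities and linearity, it suffices to prove (1) when $\alpha$ is the direct image of $1_W$ for a nonsingular projective $W\to P$. Bertini's theorem and adjunction give
\[
\chi_e(\alpha)=\int_W\frac{c(T_W)}{1+e\ell},\qquad
\chi_e(\alpha')=-\int_W\frac{\ell\,c(T_W)}{(1+\ell)(1+e\ell)},
\]
and (1) follows.

For (2), let $\alpha^{(i)}$ be the result of slicing $i$ times, and put $c_i=\chi_1(\alpha^{(i)})$. The number $a_i=c_i+c_{i+1}$ is the integral of $\alpha^{(i)}$ over the complement of two general hyperplanes. Choose one of these first, as the hyperplane at infinity. Theorem~\ref{facts}(2) then shows that $a_i\ge0$. If the support of $\alpha$ has dimension $z$, then $a_z=c_z>0$, since $\alpha^{(z)}$ comes from a nonzero perverse sheaf with finite support. Iterating (1), we find
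\[
\chi_e(\alpha)=\sum_i(e-1)^ic_i=\sum_i\frac{(e-1)^{i+1}+(-1)^i}{e}\,a_i,\qquad
\chi_e(\alpha)+\chi_e(\alpha')=\sum_i(e-1)^ia_i.
\]
The coefficients of the $a_i$ are positive in the stated ranges.
\end{proof}

\section{Applications}

For a semisimple local system $L$ on a dense open subset of $Z\subset P$, let $\mathcal L(Z,L)$ be the $\D$-module corresponding to $\widehat{\IC(Z,L)}$. It is a direct sum of simple modules whose support is the cone over $Z$, one for each irreducible summand of $L$.

\begin{theorem}[Main Theorem]\label{main}
Let $V\subsetneq\PP^n$ be any closed subscheme of dimension $d\ge1$ and codimension $r$, with homogeneous ideal $I$. Let $p_{a,b}$ and $L^{a,b}_Z$ be as in Definition~\ref{data}, and let $j\ge1$.
\begin{enumerate}
\item There are $\D$-submodules $0=F_{-1}\subset F_0\subset\dots\subset F_j=H_I^{n-j}(A)$ and exact sequences
\[
0\to\bigoplus_Z\mathcal L(Z,L_Z^{a,j-a})\to F_a/F_{a-1}\to E^{\,p_{a,j-a}}\to0.
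\]
\item The multiplicity of $E$ in $H_I^{n-j}(A)$ is
\[
m_j=\sum_{a+b=j}p_{a,b}=\triv H^j(V-H_\xi).
\]
\item Let $V_{\rm top}$ be the reduced union of the $d$-dimensional components of $V$. Let $c$ be their number and $e$ the degree of $V_{\rm top}$. Then
\[
m_d\le\beta_d(e),\qquad\length H^r_I(A)\le c+(e-1)^{d+1}.
\]
The first bound is attained when $V_{\rm top}$ is a nonsingular hypersurface in a linear space $\PP^{d+1}$. For $e\ge3$ it is attained in no other case.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Proposition~\ref{ss} and \eqref{compare}, through the contravariant equivalence of Theorem~\ref{facts}(1). Part (2) follows from (1) and Theorem~\ref{mono}.

For (3), note that a sheaf with support of dimension at most $d$ lies in perverse degrees $\le d$. So $\pH^{d+1}(\C_Y)$ does not change when we replace $V$ by $V_{\rm top}$, and we do so. A general linear projection maps $V$ finitely and birationally onto a reduced hypersurface $V'\subset\PP^{d+1}$ of degree $e$ with $c$ components. It induces a finite map of cones $q:Y\to Y'$. The cokernel of the injection $\C_{Y'}\to q_*\C_Y$ has support of dimension at most $d$. Hence
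\[
\pH^{d+1}(\C_{Y'})\to q_*\pH^{d+1}(\C_Y)
\]
is surjective. The functor $q_*$ is exact and faithful on perverse sheaves, and $q_*\delta=\delta$. Both bounds now follow from Theorem~\ref{hyp}.

Nonsingular hypersurfaces attain the first bound by Corollary~\ref{isolated}. Conversely, if it is attained and $e\ge3$, then $V'$ is nonsingular by Theorem~\ref{hyp}(2). The finite birational map $V\to V'$ is then an isomorphism. Thus $h^0(\mathcal O_V(1))=d+2$, and $V$ lies in a $\PP^{d+1}$.
\end{proof}

The one remaining module $H^n_I(A)$ has a component for each isolated point of $V$, and $p_{0,0}-1=b_0(V)-1$ copies of $E$. The length bound in (3) is attained by $e$ general lines in the plane, where Corollary~\ref{isolated} gives length $e+\binom e2+\binom{e-1}2$. In any dimension a nonsingular hypersurface gives length $1+\beta_d(e)$, whose ratio to the bound tends to $1$ as $e$ grows.

We now show that the hypothesis of Theorem~\ref{curve} cannot be weakened to allow a singular locus of dimension two.

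\begin{theorem}\label{depend}
For every $d\ge3$ and $e\ge2$ there is a projective local complete intersection $V$ of dimension $d$, singular along two disjoint nonsingular surfaces, with two embeddings for which the lengths of $H^r_I(A)$ differ by $\beta_{d-3}(e)$. For $d\ge4$ it is irreducible and normal.
\end{theorem}

\begin{proof}
Let $C=\{g=0\}\subset\PP^{d-2}$ be nonsingular of degree $e$, with hyperplane class $h$. Let $q$ be a general quadratic form and put $\Delta=C\cap\{q=0\}$. Let $B=\PP^1\times\PP^1$, let $M=\mathcal O_B(1,1)$, and let $\eta=c_1(M)$. Consider the projective bundle over $B$ with fiber coordinates $x_0,\dots,x_{d-2},y_+,y_-$, where the $x_i$ are sections of $\mathcal O(1)$ and $y_\pm$ is a section of $\mathcal O(1)\otimes M^{\pm1}$. Define $V$ by
\[
g(x)=0,\qquad y_+y_-=q(x).
\]
The locus $x=0$ in $V$ consists of two sections $\Sigma_\pm\cong B$, with $y_\pm\ne0$ on $\Sigma_\pm$. Along them $V$ is locally the product of $B$ with the affine cone over $C$. Elsewhere $V$ is nonsingular, and is a family of affine conics over $C\times B$. This gives the stated geometric properties.

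Since $\C_V[d]$ is perverse, Proposition~\ref{betti} and \eqref{len} show that the length of $H^r_I(A)$ is a constant depending on $V$ plus
\[
\dim\ker\bigl(\ell:H^{d-2}(V)\to H^d(V)\bigr).
\]
Let $\widetilde V$ be the blow-up of $V$ along $\Sigma=\Sigma_+\cup\Sigma_-$, which is nonsingular. By hard Lefschetz, a class in this kernel dies in $\IH^{d-2}(V)$. It therefore comes from $H^{-2}(N)$, with $N$ as in Theorem~\ref{facts}(4). That group has weights $\le d-3$, so the class dies in the pure group $H^{d-2}(\widetilde V)$. Thus it suffices to study $\ell$ on the kernel of $H^*(V)\to H^*(\widetilde V)$.

Let $D_\pm\cong C\times B$ be the exceptional divisors. Since $H^*(\Sigma_\pm)$ injects into $H^*(D_\pm)$, the Mayer--Vietoris sequence identifies that kernel in degree $i$ with $R^{i-1}$, where
\[
R=\operatorname{coker}\bigl(H^*(\widetilde V)\oplus H^*(\Sigma)\to H^*(D_+)\oplus H^*(D_-)\bigr).
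\]
The variety $\widetilde V$ is the conic bundle $y_+y_-=q\lambda^2$ over $C\times B$, with disjoint sections $D_\pm$. It is the blow-up of a $\PP^1$-bundle along a copy of $\Delta\times B$ in the section $D_-$. The normal bundle of $D_+$ has class $-(h+\eta)$. By the projective bundle and blow-up formulas, the image of $H^*(\widetilde V)$ is spanned by the pairs
\[
(\gamma,\gamma),\qquad((h+\eta)\gamma,0),\qquad(0,\gamma'),
\]
where $\gamma\in H^*(C\times B)$ and $\gamma'$ lies in the Gysin image from $\Delta\times B$. By the weak and hard Lefschetz theorems, that Gysin image is $hH^*(C\times B)$. Hence
\[
R\cong W\otimes\bigl(H^*(B)/\eta H^*(B)\bigr),\qquad W=H^*(C)/(hH^*(C)+\C\cdot1).
\]
The space $W$ lies in degree $d-3$ and has dimension $\beta_{d-3}(e)$.

As $H^*(D_+)$ maps onto $R$, the class $\ell$ acts on $R$ by multiplication with $\ell|_{\Sigma_+}\in H^2(B)$. So $\ell:R^{d-3}\to R^{d-1}$ is zero if $\ell|_{\Sigma_+}$ is proportional to $\eta$, and is injective otherwise. For $s,s'\ge2$ the bundle $\mathcal O(1)\otimes\mathcal O_B(s,s')$ is very ample, and it restricts to $\mathcal O_B(s-1,s'-1)$ on $\Sigma_+$. The choices $(2,2)$ and $(2,3)$ give the two embeddings.
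\end{proof}

\begin{remark}\label{guess}
In \cite[Remark 6.8]{HP} the copies of $E$ in $H^r_I(A)$ are expected to form a final quotient, and to be $\dim H^{DR}_{d+1}(Y)$ in number. This number equals $\dim H^d(Y-\{0\})$, which can be read from \eqref{gysin}. Corollary~\ref{isolated} confirms the list of components proposed there for integral curves. For surfaces the count fails in both directions.

First let $V$ be $\PP^2$ with two points identified. Corollary~\ref{isolated} shows that $H^r_I(A)$ is simple and $m_2=0$. But $b_1(V)=b_2(V)=1$ and $b_3(V)=0$, so $\dim H_3^{DR}(Y)=1$.

Next let $V\subset(\PP^1)^3\subset\PP^7$ be the union of one fiber of each of the three projections. It is resolved by three quadrics $V_0$, three lines $V_1$ and a point $V_2$. Hence $m_2=p_{0,2}=3$. Here $b_1(V)=0$ and $b_2(V)=3$, so $\dim H^{DR}_3(Y)=2$. By \cite[Theorem 4.3]{HP} the top de Rham cohomology of $H^r_I(A)$ has dimension $2$. Thus this module has three components $E$, but no quotient $E^3$.
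\end{remark}

\begin{remark}\label{field}
Let $k$ be any algebraically closed field of characteristic zero. By Quillen's lemma, a simple module over the Weyl algebra of $k$ has endomorphism ring $k$. It therefore stays simple under field extension. So lengths and the multiplicity of $E$ are unchanged by extensions of algebraically closed fields. Any $V$ and $V_\bullet$ are defined over a countable algebraically closed subfield, which embeds in $\C$. It follows that the formula $m_j=\sum p_{a,b}$, Corollary~\ref{isolated} and Theorem~\ref{main}(3) hold over $k$, with algebraic de Rham cohomology in place of singular cohomology.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AGZ} J. \`Alvarez Montaner, R. Garc\'ia L\'opez and S. Zarzuela, \emph{Local cohomology, arrangements of subspaces and monomial ideals}, Adv. Math. \textbf{174} (2003), 35--56.

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

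\bibitem{Br} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem{CDO} Q. Chen, B. Dirks and S. Olano, \emph{Partial cohomologically complete intersections via Hodge theory}, arXiv:2511.03042.

\bibitem{dCM1} M. A. de Cataldo and L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. \textbf{38} (2005), 693--750.

\bibitem{dCM2} M. A. de Cataldo and L. Migliorini, \emph{The perverse filtration and the Lefschetz hyperplane theorem}, Ann. of Math. \textbf{171} (2010), 2089--2113.

\bibitem{GS} R. Garc\'ia L\'opez and C. Sabbah, \emph{Hodge--Lyubeznik numbers}, arXiv:2407.10010.

\bibitem{GRSW} P. G\"orlach, T. Reichelt, C. Sevenheck and U. Walther, \emph{Tautological systems and local cohomology}, arXiv:2607.14602.

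\bibitem{GNPP} F. Guill\'en, V. Navarro Aznar, P. Pascual Gainza and F. Puerta, \emph{Hyperr\'esolutions cubiques et descente cohomologique}, Lecture Notes in Math. \textbf{1335}, Springer, 1988.

\bibitem{HP} R. Hartshorne and C. Polini, \emph{Simple $\D$-module components of local cohomology modules}, arXiv:1606.01278.

\bibitem{HTT} R. Hotta, K. Takeuchi and T. Tanisaki, \emph{$\D$-modules, perverse sheaves, and representation theory}, Progr. Math. \textbf{236}, Birkh\"auser, 2008.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{KMSZ} M. Katzman, L. Ma, I. Smirnov and W. Zhang, \emph{$D$-module and $F$-module length of local cohomology modules}, Trans. Amer. Math. Soc. \textbf{370} (2018), 8551--8580.

\bibitem{L} G. Lyubeznik, \emph{Finiteness properties of local cohomology modules (an application of $D$-modules to commutative algebra)}, Invent. Math. \textbf{113} (1993), 41--55.

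\bibitem{MPT} L. Maxim, L. P\u aunescu and M. Tib\u ar, \emph{Vanishing cohomology and Betti bounds for complex projective hypersurfaces}, arXiv:2004.07686.

\bibitem{RSW} T. Reichelt, M. Saito and U. Walther, \emph{Dependence of Lyubeznik numbers of cones of projective schemes on projective embeddings}, arXiv:1803.07448.

\bibitem{S1} M. Saito, \emph{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988), 849--995.

\bibitem{S2} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990), 221--333.

\bibitem{T} S. Tubach, \emph{On the Nori and Hodge realisations of Voevodsky motives}, arXiv:2309.11999.

\bibitem{V} C. Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
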